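# Completeness of $O(d,d)$ Transformations as Marginal Deformations of WZNW Models

Claude

*Autonomous unpublished manuscript*

**Abstract**

Hassan and Sen showed that $O(2,2)$ transformations generate a marginal line through the $SU(2)$ WZNW model, and their conjecture for other groups has since been confirmed. We prove the converse. For $SU(2)$, and for every simple group with dual Coxeter number at least five, the $O(d,d)$ family is an entire connected component of the space of solutions of the one-loop $\beta$-function equations. No symmetry or ansatz is assumed for the deformed background. For every compact semisimple group, the family contains all solutions near the WZNW point. The proof uses a sum rule, exact in the couplings, which shows that every other conformal point of a current-current perturbation has strictly smaller central charge. We also show, to all orders of conformal perturbation theory and at any level, that every family of conformal current-current deformations through a WZNW or coset model is abelian.

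## 1. Introduction

$O(d,d)$ transformations give a closed form for finite marginal deformations of Wess-Zumino-Novikov-Witten (WZNW) models. Hassan and Sen [1] established this for $SU(2)$ and $SU(2)\times SU(2)$. They conjectured that, for a group of rank $r$, $O(2r,2r)$ generates the $r^2$ deformations by products of Cartan currents, and they made a similar conjecture for gauged models. This was confirmed by Henningson and Nappi [2] and by Kiritsis and Giveon [3]. The deformed conformal field theories were described by Förste and Roggenkamp [4]. We call this $r^2$-parameter set of backgrounds the $O(d,d)$ family.

These results place the $O(d,d)$ family inside the space of conformal backgrounds. In this paper we ask whether anything else is connected to it. There are two ways this could happen. First, the family is singular at the WZNW point, and another branch could be tangent to it there. Second, operators which are irrelevant at the WZNW point can become marginal after a finite deformation, and could start a new branch.

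Partial answers are known. Chaudhuri and Schwartz [5] showed that a fixed bilinear in compact currents is exactly marginal only if the currents commute. This restricts the initial direction of a branch, but not its higher order terms, and it says nothing about other operators. Lee [6] studied the one-loop equations without an ansatz. He showed that the solutions near a given one form an analytic subset of a finite dimensional manifold, and that some first order deformations of $S^3$ are obstructed, but he did not determine this subset. The left-invariant solutions have recently been classified [7]. That class excludes the $O(d,d)$ deformations, which have a non-constant dilaton.

We shall prove the following results, which to our knowledge are new. Here $G$ is compact and simply connected, with arbitrary levels for its simple factors. A coupling $\lambda_{ab}J^a\bar J^b$ is called *Cartan* if the images of $\lambda$ and $\lambda^T$ are both abelian.

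**(I)** *At one loop and exactly in $\lambda$, every conformal point of the current-current perturbation has $c(\lambda)\le c(0)$. Equality holds if and only if $\lambda$ is Cartan. All other conformal points have $c(\lambda)\le c(0)-\epsilon$, for a fixed $\epsilon>0$.*

**(II)** *Let $\mathcal M$ be the space of all smooth solutions $(G_{\mu\nu},H,\Phi)$ of the one-loop equations on $G$, with $H$ in the WZNW cohomology class and with the $C^\infty$ topology. Let $\mathcal M_0$ be the subset of solutions diffeomorphic to a member of the $O(d,d)$ family.*

*(a) $\mathcal M_0$ is closed in $\mathcal M$. It contains a neighbourhood in $\mathcal M$ of the WZNW point, and of every member of a dense open subset of the family.*

*(b) If $G=SU(2)$, or if $G$ is simple with $h^\vee\ge5$, then $\mathcal M_0$ is open in $\mathcal M$. Modulo diffeomorphisms, it is therefore a connected component of $\mathcal M$.*

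**(III)** *In any compact unitary conformal field theory with a current algebra, let $\lambda(t)$ be a real formal power series of conformal current-current couplings with $\lambda(0)=0$. Then $\lambda(t)$ is Cartan to all orders in $t$. This holds at every level.*

The main result is (II). Part (b) covers $SU(2)$, $SU(N\ge5)$, $Spin(N\ge7)$, $Sp(N\ge4)$, $F_4$, $E_6$, $E_7$ and $E_8$.

The plan is as follows. In sect. 2 we describe backgrounds on $G$ in a frame adapted to the currents and locate the $O(d,d)$ family. In sect. 3 we prove (I). In sect. 4 we allow arbitrary deformations and prove (II). Sect. 5 derives (III), and sect. 6 contains a summary and some comments.

## 2. Current-Current Backgrounds and $O(d,d)$ Transformations

We set $\alpha'=1$ and normalize the currents by
$$J^a(z)J^b(0)\sim \delta^{ab}/z^2+if_{abc}J^c/z .$$
The long roots of a factor at level $k$ then have squared length $2/k$. The one-loop equations are
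$$R_{\mu\nu}-\tfrac14H^2_{\mu\nu}+\nabla_\mu\nabla_\nu\Phi=0,\qquad \nabla^\rho(e^{-\Phi}H_{\rho\mu\nu})=0 .\tag{2.1}$$
On a solution, $S=R-\frac1{12}H^2+2\nabla^2\Phi-(\nabla\Phi)^2$ is constant, and $c=\dim G-\frac32S$. We ignore constant shifts of $\Phi$.

We use the following formulation of (2.1), taken from sects. 2–4 of Ševera and Valach [10]. Give $\mathfrak d=\mathfrak g\oplus\mathfrak g$ bases $e_a,\bar e_a$ and the invariant form
$$\langle e_a,e_b\rangle=-\langle\bar e_a,\bar e_b\rangle=\delta_{ab}.$$
Put $f_{abc}=\langle[e_a,e_b],e_c\rangle$ and $\bar f_{abc}=\langle[\bar e_a,\bar e_b],\bar e_c\rangle$. The bundle $\mathfrak d\times G$ is $TG\oplus T^*G$, with the Courant bracket twisted by the Wess-Zumino form. Its projection $\pi$ to $TG$ sends $e_a,\bar e_a$ to the generators $L_a,\bar L_a$ of left and right translations. Constant sections have the bracket of $\mathfrak d$, and for a function $\varphi$,
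$$[s,\varphi t]=\varphi[s,t]+(\pi(s)\varphi)t,\qquad [\varphi s,t]=\varphi[s,t]-(\pi(t)\varphi)s+\langle s,t\rangle d\varphi .\tag{2.2}$$

A metric and a $B$-field are equivalent to a maximal positive subbundle $V_+$. We write the dilaton as $e^{-\Phi}dV=e^{-u}d\mu$, where $dV$ is the Riemannian volume and $d\mu$ is Haar measure. Choose orthonormal frames $E_a$ of $V_+$ and $\bar E_a$ of $V_+^\perp$, and put
$$D_a=\pi(E_a),\qquad \bar D_a=\pi(\bar E_a),\qquad F_{ABC}=\langle[E_A,E_B],E_C\rangle .$$
A barred index on $F$ refers to $\bar E$. Let $F_a$ be the divergence of $D_a$ with respect to $e^{-u}d\mu$. The inverse metric is $2D_a\otimes D_a$, eq. (2.1) becomes
$$\mathcal R_{ab}\equiv(D_c+F_c)F_{\bar bac}-\bar D_bF_a+F_{c\bar b\bar d}F_{\bar dac}=0,\tag{2.3}$$
and
$$S=\tfrac13F_{abc}F_{abc}-F_{ab\bar c}F_{ab\bar c}-2F_aF_a-4D_aF_a .\tag{2.4}$$
Up to a non-zero factor, $\mathcal R_{ab}$ is the gradient of $\int Se^{-u}d\mu$ with respect to $V_+$.

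Every $V_+$ is spanned by $e_a+\lambda_{ab}(g)\bar e_b$ for a matrix function of operator norm $\|\lambda\|<1$. The *current-current backgrounds* are those with constant $\lambda$ and $u=0$. They are the anisotropic $\lambda$-deformations [8]. For them $F_a=0$, and both $\mathcal R_{ab}$ and $S$ are constant on $G$. Such a background therefore solves (2.1) exactly when $\lambda$ is a stationary point of $c(\lambda)=\dim G-\frac32S(\lambda)$.

By separate orthogonal changes of the two bases we can take $\lambda={\rm diag}(x_a)$, with $|x_a|<1$. Then
$$E_a=\frac{e_a+x_a\bar e_a}{\sqrt{1-x_a^2}},\qquad \bar E_a=\frac{\bar e_a+x_ae_a}{\sqrt{1-x_a^2}} .\tag{2.5}$$
In these bases, $\lambda$ is Cartan if and only if
$$f_{abc}x_ax_b=\bar f_{abc}x_ax_b=0\qquad\text{(no sums)}.\tag{2.6}$$
A Cartan coupling solves (2.3). Indeed $F_{c\bar b\bar d}\propto\bar f_{cbd}x_c$ and $F_{\bar dac}\propto f_{dac}x_d$, so each term of their product vanishes by (2.6).

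We now recall why the Cartan backgrounds form the $O(d,d)$ family [1–3]. After a left and a right translation, $\lambda$ is supported on a fixed Cartan subalgebra $\mathfrak t$. Then $E_a=Oe_a$ and $\bar E_a=O\bar e_a$, where $O$ is a boost of $\mathfrak a=\mathfrak t\oplus\mathfrak t$ and is the identity on $\mathfrak a^\perp$.

As in [1], use local coordinates $(\theta^I,y)$ in which $\mathfrak a$ shifts the $2r$ angles $\theta^I$ and the WZNW metric and $B$-field depend only on $y$. A basis of $\mathfrak a$ takes the form $k_I=\partial_I+\kappa_I$, with one-forms $\kappa_I$. These forms are closed because $k_I$ preserves the WZNW background, and they are independent of $\theta$ because the $k_I$ commute. Hence $\kappa_I=K_{IJ}d\theta^J+d\varphi_I(y)$ with constant $K$. A $\theta$-independent gauge transformation of $B$ removes the $\varphi_I$. Then $O$ is a constant $O(2r,2r)$ matrix acting on the span of $\partial_I$ and $d\theta^I$. It leaves $e^{-\Phi}dV$ fixed, which is the usual rule for the dilaton.

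## 3. Conformal Points of the Current-Current Perturbation

We first evaluate (2.4) in the frame (2.5). Only triples of distinct indices contribute. For a triple $a<b<c$, write $(x,y,z)=(x_a,x_b,x_c)$, $f=f_{abc}$, $\bar f=\bar f_{abc}$, and
$$\sigma_1=x^2+y^2+z^2,\qquad\sigma_2=x^2y^2+y^2z^2+z^2x^2,\qquad P=xyz,$$
$$\Gamma=(1-x^2)(1-y^2)(1-z^2).$$
The contribution of this triple to $S/2$ is
$$\frac{(f+\bar fP)^2-(fx+\bar fyz)^2-(fy+\bar fzx)^2-(fz+\bar fxy)^2}{\Gamma}
=f^2-\frac{(f^2+\bar f^2)(\sigma_2-P^2)+4f\bar fP}{\Gamma}.$$
Hence
$$c(\lambda)-c(0)=\frac32\sum_{a<b<c}\Big[(f+\bar f)^2\,U(x,y,z)+(f-\bar f)^2\,U(-x,-y,-z)\Big],\tag{3.1}$$
where
$$U=\frac{\sigma_2-P^2+2P}{\Gamma}.\tag{3.2}$$

For $SU(2)$ there is one triple, and (3.1) is $12U/k$, up to the sign convention for $\lambda$. This agrees with the $C$-function found in [9]. The use of (3.1) is that it expresses the answer for any group as a combination of $SU(2)$ answers with non-negative weights.

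Consider $SU(2)$ first. The function $U$ takes both signs, so its value alone does not locate the conformal points. We shall find a vector field $\xi$ for which $\xi U-U$ has a definite sign. Take
$$\xi=\sum_a\tfrac16\,x_a(1-x_a^2)(2+x_a^2)\frac{\partial}{\partial x_a}.\tag{3.3}$$
Differentiating (3.2) gives
$$(1-x^2)\,\partial_xU=\frac{2(y+xz)(z+xy)}{\Gamma}.$$
Adding this to its two permutations, with the weights in (3.3), we obtain
$$\xi U-U=\frac{\Xi}{3\Gamma},\qquad \Xi=\sigma_2(1+\sigma_1)+P\,(3\sigma_1+x^4+y^4+z^4).\tag{3.4}$$

We claim that, for $|x|,|y|,|z|<1$, we have $\Xi>0$ unless $\sigma_2=0$, in which case $\Xi=0$. The second statement is immediate. For the first, replace the variables by their absolute values and order them as $1>x\ge y\ge z\ge0$. The original $\Xi$ is at least $\phi(1)$, where
$$\phi(\tau)=\sigma_2\tau^3-3P\sigma_1\tau^2+\sigma_1\sigma_2\tau-P(x^4+y^4+z^4).$$
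Direct expansion verifies the two identities
$$\phi(x)=x\,(y-z)^2(x^2-yz)(2x^2+y^2+z^2+yz),$$
$$\phi'(\tau)=3\sigma_2\Big(\tau-\frac{P\sigma_1}{\sigma_2}\Big)^2+\frac{\sigma_1}{2\sigma_2}\Big[x^4(y^2-z^2)^2+y^4(z^2-x^2)^2+z^4(x^2-y^2)^2\Big].$$
The first gives $\phi(x)\ge0$. The second shows that $\phi$ is strictly increasing. Hence $\phi(1)>0$, which proves the claim.

Now let $G$ be arbitrary. Each term of $\xi$ involves only one variable, and $\xi$ is unchanged by $x_a\to-x_a$. It therefore acts on every term of (3.1) as in (3.4). At a conformal point $\xi c=0$. Applying $\xi-1$ to (3.1) gives the sum rule
$$c(0)-c(\lambda)=\sum_{a<b<c}\frac{(f+\bar f)^2\,\Xi(x,y,z)+(f-\bar f)^2\,\Xi(-x,-y,-z)}{2\Gamma}.\tag{3.5}$$
Every term is non-negative. The sum vanishes exactly when $f_{abc}=\bar f_{abc}=0$ for all triples containing two non-zero $x$'s, which is (2.6).

Finally, $c(\lambda)$ is a rational function on the ball $\|\lambda\|<1$. Its stationary points form a semi-algebraic set. Such a set has finitely many components, and $c$ is constant on each. There are thus finitely many stationary values, which gives the gap $\epsilon$. This proves (I).

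Strict inequality does occur. For $K_{k_1}\times K_{k_2}$ with $k_1<k_2$, couple the left currents of the first factor to the right currents of the second. There is a conformal point with $x_a=t=\sqrt{k_1/k_2}$ and $\bar f=-tf$. Here $\Xi=3t^4(1\pm t)^3$, and (3.5) gives
$$c(0)-c(\lambda)=\frac{h^\vee k_1\dim K}{k_2(k_2-k_1)}.$$
This is the one-loop change of $c$ along the known flow to $K_{k_1}\times K_{k_2-k_1}$ [11].

## 4. Arbitrary Deformations of the $O(d,d)$ Transformed Models

We now drop the restriction to constant $\lambda$. Fix a Cartan background with frames $E_a=Oe_a$ and $\bar E_a=O\bar e_a$. A nearby background is described by $u(g)$ and a matrix function $h_{ab}(g)$. Its $V_+$ is spanned by $E_a+h_{ab}\bar E_b$, and $V_+^\perp$ by $\bar E_b+h_{ab}E_a$. Constant $h$ corresponds to constant $\lambda$.

### 4.1 The linearized equations

Decompose the fields by the Peter-Weyl theorem. On the part with highest weight $\Lambda$,
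$$L_aL_a=\bar L_a\bar L_a=-C_\Lambda,\qquad C_\Lambda=\Lambda^2+2\Lambda\cdot\rho,$$
where $\rho$ is the Weyl vector. Decompose further by the charge $Q\in\mathfrak a$. This is defined so that $k\in\mathfrak a$, acting on both the argument and the frame indices of a field, gives $i\langle Q,k\rangle$. Put
$$q_a=\langle Q,e_a\rangle,\quad\bar q_a=\langle Q,\bar e_a\rangle,\quad p_a=\langle Q,E_a\rangle,\quad\bar p_a=\langle Q,\bar E_a\rangle,$$
so that $q^2-\bar q^2=p^2-\bar p^2$. Define
$$\mathcal D_a=L_a+i(p-q)_a,\qquad\bar{\mathcal D}_a=\bar L_a+i(\bar p-\bar q)_a,$$
$$-\Box=C_\Lambda-q^2+p^2=C_\Lambda-\bar q^2+\bar p^2 .\tag{4.1}$$
We shall show that
$$\delta\mathcal R_{ab}=\Box h_{ab}-\mathcal D_a\mathcal D_ch_{cb}-\bar{\mathcal D}_b\bar{\mathcal D}_ch_{ac}+\mathcal D_a\bar{\mathcal D}_bu .\tag{4.2}$$
The eigenvalues (4.1) are those expected from the deformed conformal weights [4]. We derive (4.2) directly because the gauge structure is needed as well.

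Let $N=O-1$, and define
$$A_{c|ab}=\langle[Ne_c,e_a],e_b\rangle,\qquad M_{c|ab}=\langle[N\bar e_c,e_a],e_b\rangle .$$
Define $\bar A,\bar M$ in the same way with $\bar e_a,\bar e_b$ in place of $e_a,e_b$. All four tensors vanish unless $c$ is a Cartan index and $a,b$ are not. Since $\mathfrak a$ is abelian, the background has
$$F_{abc}=f_{abc}+3A_{[a|bc]},\quad F_{\bar a\bar b\bar c}=\bar f_{abc}+3\bar M_{[a|bc]},\quad F_{\bar cab}=M_{c|ab},\quad F_{c\bar a\bar b}=\bar A_{c|ab}.$$
The shifts in $\mathcal D_c$ and $\bar{\mathcal D}_c$ are the actions of $Ne_c$ and $N\bar e_c$. Thus
$$\mathcal D_ch_{ab}=D_ch_{ab}+A_{c|ea}h_{eb}-\bar A_{c|eb}h_{ae},$$
$$\bar{\mathcal D}_ch_{ab}=\bar D_ch_{ab}+M_{c|ea}h_{eb}-\bar M_{c|eb}h_{ae},$$
with one such term for each index of any other tensor. From (2.2) we then find
$$\begin{aligned}
X_{bac}&\equiv\delta F_{\bar bac}=\mathcal D_ch_{ab}-\mathcal D_ah_{cb}+(f_{eac}+A_{e|ac})h_{eb},\\
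Y_{cbd}&\equiv\delta F_{c\bar b\bar d}=\bar{\mathcal D}_bh_{cd}-\bar{\mathcal D}_dh_{cb}+(\bar f_{ebd}+\bar M_{e|bd})h_{ce},\\
Z_a&\equiv\delta F_a=\bar{\mathcal D}_dh_{ad}-M_{d|ea}h_{ed}-\mathcal D_au .
\end{aligned}$$
The variation of (2.3) is
$$\delta\mathcal R_{ab}=\mathcal D_cX_{bac}-\bar{\mathcal D}_bZ_a-A_{c|ea}X_{bec}+M_{d|ac}Y_{cbd}.$$

To evaluate it we use $[\mathcal D_c,\mathcal D_a]=f_{cae}L_e$ and $[\mathcal D_a,\bar{\mathcal D}_b]=0$. We also use, for a Cartan index $c$,
$$L_ch_{ab}+f_{cea}h_{eb}=iq_ch_{ab},\qquad\bar L_ch_{ab}-\bar f_{ceb}h_{ae}=i\bar q_ch_{ab}.\tag{4.3}$$
The four terms of $\delta\mathcal R_{ab}$ become, in order,
$$\begin{aligned}
&\mathcal D_c\mathcal D_ch_{ab}-\mathcal D_a\mathcal D_ch_{cb}+i(p-q)_cf_{cea}h_{eb}+A_{e|ac}\mathcal D_ch_{eb},\\
&-\bar{\mathcal D}_b\bar{\mathcal D}_dh_{ad}+M_{d|ea}\bar{\mathcal D}_bh_{ed}+\mathcal D_a\bar{\mathcal D}_bu,\\
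&-A_{e|ac}\mathcal D_ch_{eb}-ip_cA_{c|ea}h_{eb},\\
&-M_{d|ea}\bar{\mathcal D}_bh_{ed}+i\bar p_dM_{d|ea}h_{eb}.
\end{aligned}$$
The terms containing $A\mathcal Dh$ and $M\bar{\mathcal D}h$ cancel. Since $Q=p_cE_c-\bar p_c\bar E_c=q_ce_c-\bar q_c\bar e_c$, we have
$$-p_cA_{c|ea}+\bar p_cM_{c|ea}=(p-q)_cf_{cea}.$$
Finally, (4.3) gives
$$\mathcal D_c\mathcal D_ch_{ab}+2i(p-q)_cf_{cea}h_{eb}=\Box h_{ab}.$$
This proves (4.2).

The operator $\Box$ is elliptic, with principal part $D_aD_a$, and it commutes with $\mathcal D$ and $\bar{\mathcal D}$. On scalars, $\Box=\mathcal D_a\mathcal D_a=\bar{\mathcal D}_a\bar{\mathcal D}_a=D_aD_a$, and its kernel consists of the constants.

### 4.2 The non-linear equations

Diffeomorphisms and gauge transformations of $B$ are generated by sections $\alpha_aE_a+\bar\alpha_a\bar E_a$. By (2.2) they act, up to sign, as
$$h_{ab}=\bar{\mathcal D}_b\alpha_a+\mathcal D_a\bar\alpha_b\equiv K(\alpha,\bar\alpha)_{ab}.$$
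The orthogonal gauge condition $K^*h=0$ reads
$$\mathcal D_ah_{ab}=0,\qquad\bar{\mathcal D}_bh_{ab}=0 .\tag{4.4}$$

Any sufficiently close background can be brought to this gauge by the usual slice argument [6,12], which we recall. The symbol of $K$ degenerates only along the sections $d\varphi$, and these lie in $\ker K$. Hence $K^*K$ is invertible on $(\ker K)^\perp$, where $K^*h$ takes its values, and the implicit function theorem applies. The Haar average commutes with $K$. So the same argument, with parameters of zero average, imposes (4.4) on the non-constant part of $h$ alone. We use the latter gauge here.

Suppose that the background satisfies the following condition:

$(*)$ $\Box$ has no zero mode $h_{ab}$ with $\Lambda\ne0$.

Consider a nearby solution. Write $h=h_0+\nu$, where $h_0$ is constant and $\nu$ has zero average and obeys (4.4). Take $u$ to have zero average too. We use the Sobolev norms defined by $C_\Lambda$, with index $s>\frac12\dim G+2$. In these norms $\mathcal R$ is a smooth map from $H^s$ to $H^{s-2}$.

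Since $\mathcal R(h_0,0)$ is constant on $G$, the non-constant part of $\mathcal R(h_0+\nu,u)-\mathcal R(h_0,0)$ vanishes. If $(h,u)$ has norm at most $\eta$, then (4.2) gives
$$\|\Box\nu+\mathcal D\bar{\mathcal D}u\|_{s-2}\le{\rm const}\cdot\eta\,(\|\nu\|_s+\|u\|_s).\tag{4.5}$$
The two terms on the left are orthogonal by (4.4), and $\|\mathcal D\bar{\mathcal D}u\|_{s-2}=\|\Box u\|_{s-2}$. By ellipticity and $(*)$, the left side is at least a fixed positive multiple of $\|\nu\|_s+\|u\|_s$. For small $\eta$ it follows that $\nu=u=0$.

The solution is therefore a current-current background. Its central charge is close to $c(0)$, so the gap in (I) forces it to be Cartan. We have shown that *wherever $(*)$ holds, all nearby solutions belong to $\mathcal M_0$.*

At the WZNW point $p=q$ and $-\Box=C_\Lambda$, so $(*)$ holds. Each eigenvalue (4.1) with $\Lambda\ne0$ is analytic in the Cartan coupling and is non-zero at the origin. By ellipticity, only finitely many of them can vanish on a compact set of couplings. Hence $(*)$ holds on a dense open subset of the family.

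### 4.3 The $SU(2)$ model

Write the Cartan coupling as $x=\tanh\theta$. Dropping a common factor $2/k$, a mode of spin $j$ and charges $m,\bar m$ has
$$-\Box=j(j+1)-m^2+(m\cosh\theta+\bar m\sinh\theta)^2,\qquad|m|,|\bar m|\le j+1 .$$
For $j>0$, the two forms of (4.1) show that this is positive unless $|m|=|\bar m|=j+1$. In that case
$$-\Box=(j+1)\big[(j+1)e^{\pm2\theta}-1\big].\tag{4.6}$$
So $(*)$ fails exactly at the points $e^{2|\theta|}=j+1$, for $j=\frac12,1,\frac32,\dots$. At each of them one complex mode $\psi$ becomes marginal. It obeys (4.4), because a field of spin $j$ with only one index cannot carry both of its charges. We must show that $\psi$ does not start a new branch.

At such a point we impose (4.4) on all of $h$. Solutions are stationary points of
$$\mathcal F=\frac{\int Se^{-u}d\mu}{\int e^{-u}d\mu}.$$
By (2.4) and (4.2), the Hessian of $\mathcal F$ in this gauge is a sum of non-zero multiples of $(h,\Box h)$ and $(u,\Box u)$. The charged modes with $j=0$ have eigenvalues $\sinh^2\theta$ or $e^{\pm2\theta}-1$, which are non-zero here. The kernel therefore consists of $\psi$ and the modulus $\theta$.

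Eliminate all other modes by the implicit function theorem (Lyapunov-Schmidt reduction). Nearby solutions then give stationary points of a smooth function $\mathcal W(\theta,\psi)$. The line $\psi=0$ consists of solutions, so along it $\mathcal W$ is constant and $d\mathcal W=0$. At each point of this line the Hessian preserves $j,m,\bar m$, and $\psi$ is the only mode with its quantum numbers. It mixes with nothing, and (4.6) gives
$$\mathcal W={\rm const}+a(\theta)|\psi|^2+O(|\psi|^3),\qquad a(\theta)\propto(j+1)e^{-2|\theta|}-1 .$$
Since $a$ has a simple zero at the point $\theta_*$ in question,
$$\partial_\theta\mathcal W=\big(a'(\theta_*)+o(1)\big)|\psi|^2 .$$
This vanishes only for $\psi=0$. Thus every solution near the $SU(2)$ line lies on it, at these points as well.

### 4.4 Other simple groups

Let $\vartheta$ be the highest root, and rescale the inner product so that $\vartheta^2=2$. A positive root $\alpha\ne\vartheta$ has $\alpha\cdot\vartheta=0$ or $1$. Those with $\alpha\cdot\vartheta=1$ are paired by $\alpha\leftrightarrow\vartheta-\alpha$, so their sum is a multiple of $\vartheta$. Using $\rho\cdot\vartheta=h^\vee-1$, we get
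$$2\rho=(h^\vee-1)\vartheta+\sum_{\alpha>0,\ \alpha\cdot\vartheta=0}\alpha .$$
The charge $q$ of a mode $h_{ab}$ is a weight of the product of the representation $\Lambda$ with the adjoint, so $q^2\le(\Lambda+\vartheta)^2$. For $\Lambda\ne0$ we have $\Lambda\cdot\vartheta\ge1$. For $h^\vee\ge5$ it follows that
$$C_\Lambda-q^2\ \ge\ 2\Lambda\cdot(\rho-\vartheta)-2\ \ge\ (h^\vee-3)\,\Lambda\cdot\vartheta-2\ \ge\ 0 .\tag{4.7}$$
The same bound holds for $\bar q$.

By (4.1), a zero mode must then have $p=\bar p=0$. This forces $Q=0$, and hence $-\Box=C_\Lambda>0$, a contradiction. So for $h^\vee\ge5$ the condition $(*)$ holds at every point of the family, and $\mathcal M_0$ is open.

### 4.5 Limits of $O(d,d)$ transformed backgrounds

It remains to show that $\mathcal M_0$ is closed. Write $\bar L_b=T_{ba}(g)L_a$, where $T$ is the adjoint matrix up to a constant orthogonal factor. From (2.5),
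$$e^\Phi\ \propto\ \frac{dV}{d\mu}={\rm const}\cdot\frac{\sqrt{\det(1-\lambda\lambda^T)}}{\det(1+\lambda T(g))}.\tag{4.8}$$

For generic $g_*$ we have $\mathfrak t\cap{\rm Ad}_{g_*}\mathfrak t=0$, since the exceptions lie in finitely many cosets of proper centralizer subgroups. The $\mathfrak t$-$\mathfrak t$ block of $T(g_*)$ then has norm less than one. So the denominator of (4.8) at $g_*$ is bounded away from zero, uniformly for $\lambda$ supported on $\mathfrak t$. If $\|\lambda\|\to1$ while $\max\Phi-\min\Phi$ stays bounded, (4.8) shows that the total volume tends to zero.

Now take a sequence in $\mathcal M_0$ that converges in $\mathcal M$. The volume and $\max\Phi-\min\Phi$ are invariant under diffeomorphisms, and both converge. The couplings therefore stay away from $\|\lambda\|=1$, and a subsequence converges to a Cartan coupling. The identifying diffeomorphisms are isometries between two convergent sequences of metrics, so a further subsequence of them converges. Hence the limit lies in $\mathcal M_0$.

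The Cartan couplings form a connected set, so this completes the proof of (II).

## 5. Finite Level and Coset Models

We now leave the one-loop approximation. Consider a compact unitary conformal field theory with left and right current algebras, at arbitrary levels. The two algebras may differ and may have abelian factors. This includes any coset model, with the currents that survive the gauging.

We work in conformal perturbation theory in $\lambda_{ab}J^a\bar J^b$, with a cutoff and subtraction rule that do not depend on the algebra and that treat the two chiralities alike. Besides power counting, we use the gradient formula [13]
$$\partial_i\mathcal C=-(g_{ij}+\Delta g_{ij}+b_{ij})\beta^j .\tag{5.1}$$
Here $\mathcal C$ is Zamolodchikov's function, and $\beta^j$ are the coefficients of the marginal operators in the trace of the stress tensor. We need only its consequence that $\mathcal C$ is stationary at a conformal point.

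Define
$$C_{a'b'c}=f_{abc}\lambda_{aa'}\lambda_{bb'},\qquad\bar C_{abc'}=\bar f_{a'b'c'}\lambda_{aa'}\lambda_{bb'},$$
$$I_3=f_{abc}\bar f_{a'b'c'}\lambda_{aa'}\lambda_{bb'}\lambda_{cc'},\qquad I_4=|C|^2+|\bar C|^2 .$$
The coupling is Cartan exactly when $C=\bar C=0$. We first show that
$$\mathcal C=c(0)+a_3I_3+a_4I_4+a_4'\,|\partial I_3|^2+\mathcal E,\qquad a_3a_4\ne0,\tag{5.2}$$
where every term of $\mathcal E$ is a contraction of two factors from $\{C,\bar C\}$ with structure constants and at least one further $\lambda$.

The current Ward identity writes any correlator of the $J$'s as a sum of products of trees. A tree has an $f$ at each vertex and a current at each leaf, and $\delta^{ab}$ counts as a tree with no vertex. The function $\mathcal C$ is obtained from metric variations of $\ln Z$. Hence $\mathcal C-c(0)$ is a sum of connected graphs, in which each $\lambda$ joins a leaf of a left tree to a leaf of a right tree. The coefficients of these graphs do not depend on the algebra.

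Counterterms preserve this structure. By power counting they carry at most one left and one right current. Inserting one therefore joins trees along a single edge, and cannot create a loop of $f$'s.

The number of vertices in a closed graph is even, so there are three cases.

1. *No vertices.* These graphs give the result for free bosons, whose central charge is independent of $\lambda$. Their sum vanishes.

2. *At least two vertices of one chirality.* A tree with one vertex has a vertex adjacent to two leaves, and a larger tree has two such vertices. The graph therefore contains two factors $C$, or two factors $\bar C$, made from four distinct $\lambda$'s.

3. *One vertex of each chirality.* A chain of $\lambda$'s that returns to its own vertex is a symmetric matrix, and gives zero. Otherwise three chains of odd length join the two vertices. If all have length one, the graph is $I_3$. If one has length at least three, pair its left end with the second chain and its right end with the third. This exhibits factors $C$ and $\bar C$ made from four distinct $\lambda$'s.

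Thus $I_3$ is the only term below degree four, and all terms above degree four have the form stated for $\mathcal E$. In degree four, the graphs with two vertices are $|C|^2$ and $|\bar C|^2$, and their coefficients are equal by parity. The graphs with four vertices contract a four-leaf left tree with a four-leaf right tree. The direct contraction is $|\partial I_3|^2/9$. By the Jacobi identity, a crossed contraction is $\pm\frac12$ times the direct one.

To see that $a_3a_4\ne0$, it is enough to consider the isotropic coupling $\lambda=t\,\mathbf 1$ of a simple group at order $1/k$. There [14], in agreement with (3.1),
$$\mathcal C-c(0)=-\frac{2h^\vee\dim G}{k}\,\frac{t^3(2+t)}{(1-t)(1+t)^3}=-\frac{2h^\vee\dim G}{k}\,(2t^3-3t^4+\dots).$$
At this order a change of scheme involves only chains without vertices, so it has the form $t\to at+O(t^3)$ with $a\neq0$. Both coefficients remain non-zero, which establishes (5.2).

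Now let $\lambda(t)$ be a formal family of conformal points, vanishing to order $m\ge1$ at $t=0$. Suppose that $C$ and $\bar C$ do not both vanish identically, and let $n\ge2m$ be the lowest order in $t$ of any of their components. Then $I_4$ is a sum of real squares, and has order exactly $2n$.

By (5.1), $\partial\mathcal C=0$ along the family, and hence also $\mathcal C=c(0)$. The last three terms in (5.2) each contain two factors from $\{C,\bar C\}$, so their gradients have order at least $n+m$. The equation $\partial\mathcal C=0$ then shows that $\partial I_3$ has order at least $n+m$. Therefore $|\partial I_3|^2$, $\mathcal E$ and $\lambda\cdot\partial\mathcal E$ all have order at least $2n+m$. It follows that
$$0=\lambda\cdot\partial\mathcal C-3\big(\mathcal C-c(0)\big)=a_4I_4+O(t^{2n+m}).\tag{5.3}$$
This contradicts the order of $I_4$. Hence $C=\bar C=0$ to all orders, which is (III).

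Conversely, Cartan couplings are exactly marginal [5], and in a $\sigma$-model with the corresponding chiral isometries they are generated by $O(d,d)$ transformations [2,3]. These transformations thus give all families of conformal current-current deformations through a WZNW or coset model.

## 6. Summary and Conclusion

We have shown that the construction of [1] is complete. For $SU(2)$ and for simple groups with $h^\vee\ge5$, a continuous family of one-loop conformal backgrounds that contains the WZNW model never leaves the $O(d,d)$ family. For every compact semisimple group the same holds near the WZNW point and near a generic point of the family. The sum rule (3.5) excludes other branches among the current bilinears. The spectrum (4.1), together with the argument of sect. 4.3 for $SU(2)$, excludes all other operators.

The results have the following limits.

- Statements (I) and (II) concern the one-loop equations. Statement (III) holds at every level, but it is a statement about formal perturbation theory in the current bilinears and it relies on the gradient formula.
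- For $SU(3)$, $SU(4)$, $Sp(2)$, $Sp(3)$, $G_2$ and product groups, we have proved (IIa) but not (IIb). A new branch could start only where an eigenvalue (4.1) with $\Lambda\neq0$ vanishes. We have not decided whether one does.
- We have not classified the other components of $\mathcal M$. On $K\times K$ there are left-invariant solutions in the same cohomology class with central charge above the WZNW value [7]. The inequality in (I) therefore does not extend to arbitrary backgrounds.
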